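\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\bar\lambda}

\title[Improved Berezin-Li-Yau inequality with magnetic field]
{A short proof of the improved Berezin-Li-Yau inequality with magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kova\v r\'{\i}k-Weidl improvement of the Li-Yau
bound for planar domains with a constant magnetic field. The remainder term
comes from a weighted Bessel inequality, which replaces the volume in the
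classical argument by a smaller quantity. We also enlarge the constant and
prove the non-magnetic bound in all dimensions.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the eigenvalues of the
Dirichlet Laplacian on a bounded open set $\Omega\subset\R^d$. By a theorem of
Berezin \cite{Be}, for $\gamma\ge1$ and $\Lambda>0$ one has
\begin{equation}\label{berezin}
\sum_j(\Lambda-\lambda_j(\Omega))_+^\gamma\le
L^{cl}_{\gamma,d}\,|\Omega|\,\Lambda^{\gamma+\frac d2},\qquad
L^{cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)} .
\end{equation}
The case $\gamma=1$ is equivalent to the inequality of Li and Yau \cite{LY},
\begin{equation}\label{liyau}
\sum_{j=1}^N\lambda_j(\Omega)\ge C_d\,|\Omega|^{-\frac2d}N^{1+\frac2d},\qquad
C_d=\frac{d}{d+2}\,\big(L^{cl}_{0,d}\big)^{-\frac2d}.
\end{equation}
Weyl's law shows that these constants are sharp, but there is room for terms
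of lower order. Melas \cite{Me} added to \eqref{liyau} a term linear in $N$
which involves the moment of inertia of $\Omega$. For later refinements see
\cite{KVW,GJL,WX2}.

Now let $d=2$ and $A(x)=\frac B2(-x_2,x_1)$ with a real constant $B\neq0$. We
write $\lambda_j(\Omega;A)$ for the eigenvalues of the operator $H(A)$ given by
the form $\|(i\nabla+A)u\|^2$ on $H^1_0(\Omega)$. The following results are
known for this operator.
\begin{itemize}
\item Erd\H os, Loss and Vougalter \cite{ELV} proved \eqref{liyau}.
\item Kova\v r\'{\i}k and Weidl \cite{KW} added a term linear in $N$ for domains
with a Hardy inequality. Their method was adapted to the Heisenberg Laplacian
in \cite{KRW}.
\item Frank, Larson and Pfeiffer \cite{FLP} improved \eqref{berezin} for all
open sets of finite measure, with a gain that is exponentially small in
$\sqrt\Lambda$.
\end{itemize}

Our aim is a simpler proof of the main result of \cite{KW}, which is
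Theorem \ref{thm:mag} below. The argument of \cite{KW} keeps the remainders in
the proof of \eqref{berezin}. It writes one of them as the error made in
approximating a Landau kernel by eigenfunctions, estimates this error in a
boundary layer, and ends with a Legendre transform. We do not keep any
remainders. Instead we insert the Hardy inequality into Bessel's inequality
and run the classical proof unchanged. This gives the Li-Yau bound with a
smaller volume, and the theorem follows at once. The whole proof is
Section \ref{sec:mag}.

The use of the Landau projections comes from \cite{ELV}. The idea of combining
the Hardy and diamagnetic inequalities with the volume of a boundary layer,
and the choice of its width, come from \cite{KW}. The weighted Bessel
inequality is an instance of the classical fact that inversion reverses
inequalities between positive operators. Bessel's inequality for the energy
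form was recently used by Wang and Xie \cite{WX1}, without a Hardy weight, to
bound individual eigenvalues.

\section{\bf Main results}

\subsection{Preliminaries}
We use the notation of \cite{KW}:
\begin{gather*}
\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad
R_i=\sup_\Omega\delta,\qquad
\Omega_\beta=\{x\in\Omega:\delta(x)<\beta\},\\
\sigma=\inf_{0<\beta<R_i}\frac{|\Omega_\beta|}{\beta}.
\end{gather*}
Clearly $\sigma\le|\Omega|/R_i$. Integration along the rays from the centre of
a largest inscribed ball shows that $\sigma>0$.

\begin{assumption}\label{ass}
The set $\Omega$ is open and bounded, and the best constant $c_h$ in the
inequality $\int_\Omega|u|^2\delta^{-2}\,dx\le c_h\|\nabla u\|^2$,
$u\in H^1_0(\Omega)$, is finite.
\end{assumption}

This is assumed from now on. The diamagnetic inequality
$|\nabla|u||\le|(i\nabla+A)u|$, see \cite[Thm.~7.21]{LL}, then gives
\begin{equation}\label{hardy}
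\int_\Omega\frac{|u|^2}{\delta^2}\,dx\le c_h\,\|(i\nabla+A)u\|^2,
\qquad u\in H^1_0(\Omega).
\end{equation}
In particular, with or without magnetic field,
\begin{equation}\label{a}
\lambda_1\ \ge\ \frac1{c_hR_i^2}\ \ge\ a:=\frac{\sigma^2}{c_h|\Omega|^2}\,.
\end{equation}

\subsection{Main results: magnetic Dirichlet Laplacian}
The statements below are Theorem 2.7 and Corollary 2.8 of \cite{KW}.

\begin{theorem}\label{thm:mag}
Let $d=2$ and $N\in\N$. Then
\begin{equation}\label{main}
\sum_{j=1}^N\lambda_j(\Omega;A)\ \ge\ \frac{2\pi N^2}{|\Omega|}
+\frac1{16\,c_h}\,\frac{\sigma^2}{|\Omega|^2}\,N .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If $\Omega$ is convex, the last term in \eqref{main} can be replaced by
$N/(64R_i^2)$.
\end{corollary}

In Section \ref{sec:const} we show that $\frac1{16}$ can be replaced by
$\frac12$, and $\frac1{64}$ by $\frac18$.

\subsection{Main results: Dirichlet Laplacian}
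The non-magnetic companion of Theorem \ref{thm:mag} is
\cite[Thm.~2.3 and Cor.~2.4]{KW}.

\begin{theorem}\label{thm:dir}
Let $d\ge1$ and $N\in\N$. Then
\begin{equation}\label{main-dir}
\sum_{j=1}^N\lambda_j(\Omega)\ \ge\ C_d\,|\Omega|^{-\frac2d}N^{1+\frac2d}
+\frac1{16\,c_h}\,\frac{\sigma^2}{|\Omega|^2}\,N .
\end{equation}
If $\Omega$ is convex, the last term can be replaced by $N/(64R_i^2)$.
\end{theorem}

\begin{remark}\label{rem:gap}
In the arXiv version of \cite{KW}, the last step in the proof of both theorems
uses $1-t\le(1-t)^{1+d/2}$, which is false for $0<t<1$. With the correct bound
$1-t\le(1-\frac{2t}{d+2})^{1+d/2}$, that proof gives the constant
$\frac1{8(d+2)}$ in place of $\frac1{16}$. We prove both theorems as stated.

The short argument gives Theorem \ref{thm:mag}, and in every dimension it gives
\eqref{main-dir} with a constant larger than $\frac1{8(d+2)}$. With a finer
estimate of one integral it reaches $\frac1{16}$ for $d\le16$. For $d\ge17$ we
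obtain $\frac1{16}$ by a separate argument in Section \ref{sec:high}. That
argument is longer, and it plays no role in the magnetic theorem.
\end{remark}

\section{\bf Proofs of the main results}

Fix $N$. Let $\lambda_j$ be the eigenvalues of the operator under
consideration, and let $u_j$ be an orthonormal basis of corresponding
eigenfunctions, extended by zero to $\R^d$. For $\beta,E>0$ put
\[
\lb=\frac1N\sum_{j=1}^N\lambda_j,\qquad s=c_h\beta^2,\qquad
\rho=\frac{\delta^2}{\delta^2+\beta^2},\qquad
\theta_\beta(E)=\frac{1+sE}{|\Omega|}\int_\Omega\rho\,dx .
\]

\subsection{Magnetic Dirichlet Laplacian}\label{sec:mag}

\begin{lemma}\label{lem:bessel}
For every $f\in L^2(\Omega)$,
\[
\sum_{j=1}^N\frac{|(f,u_j)|^2}{1+s\lambda_j}\le\int_\Omega\rho\,|f|^2\,dx .
\]
\end{lemma}

\begin{proof}
Call the sum $S$ and let $v=\sum_{j\le N}(1+s\lambda_j)^{-1}(f,u_j)\,u_j$. By
\eqref{hardy},
\[
\int_\Omega\frac{|v|^2}{\rho}\,dx\le\|v\|^2+s\,\|(i\nabla+A)v\|^2=S .
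\]
Hence $S^2=|(f,v)|^2\le S\int_\Omega\rho\,|f|^2\,dx$ by the Cauchy-Schwarz
inequality.
\end{proof}

\begin{proposition}\label{prop:eff}
For every $\beta>0$ we have $2\pi N/|\Omega|\le\lb\,\theta_\beta(\lb)$.
\end{proposition}

\begin{proof}
By complex conjugation we may take $B>0$. Recall that $(i\nabla+A)^2$ in
$L^2(\R^2)$ has the spectral decomposition $\sum_{k\ge1}B(2k-1)P_k$, where the
kernels of the projections $P_k$ satisfy
$\int_{\R^2}|P_k(x,y)|^2\,dy=B/2\pi$; see e.g.\ \cite{ELV}. So for $\Lambda>0$,
\[
\Lambda-\lambda_j\le\sum_k\big(\Lambda-B(2k-1)\big)_+
\int_{\R^2}|(P_k(\cdot,y),u_j)|^2\,dy .
\]
Divide by $1+s\lambda_j$, sum over $j\le N$, and apply Lemma \ref{lem:bessel} to
$f=P_k(\cdot,y)$. Since
$\sum_{k\le M}(\Lambda-B(2k-1))=M\Lambda-BM^2\le\Lambda^2/4B$ for every $M$, we
get
\[
\sum_{j=1}^N\frac{\Lambda-\lambda_j}{1+s\lambda_j}
\le\frac{\Lambda^2}{8\pi}\int_\Omega\rho\,dx .
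\]
The function $t\mapsto(\Lambda-t)/(1+st)$ is convex for $t\ge0$, so the left
side is at least $N(\Lambda-\lb)/(1+s\lb)$. Now take $\Lambda=2\lb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mag}]
Let $\beta=\sigma/(4c_h|\Omega|\lb)$. By \eqref{a} and $\sigma\le|\Omega|/R_i$
we have $\beta\le R_i/4$, and so $|\Omega_\beta|\ge\sigma\beta$. As $\rho\le1$
on $\Omega$ and $\rho\le\frac12$ on $\Omega_\beta$,
\begin{equation}\label{theta}
\theta_\beta(\lb)\le(1+s\lb)\Big(1-\frac{\sigma\beta}{2|\Omega|}\Big)
=\Big(1+\frac a{16\lb}\Big)\Big(1-\frac a{8\lb}\Big)\le1-\frac a{16\lb}\,.
\end{equation}
Proposition \ref{prop:eff} now gives $2\pi N/|\Omega|\le\lb-a/16$, which is
\eqref{main}.
\end{proof}

\subsubsection*{Convex domains}
For convex $\Omega$ one has $c_h\le4$, see \cite{Da}. Also, the sets
$\{\delta>t\}$ are convex and nested, so their perimeter $p(t)$ is
non-increasing. By the coarea formula
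$|\Omega_\beta|=\int_0^\beta p(t)\,dt$ and $|\Omega|=\int_0^{R_i}p(t)\,dt$.
Hence $\sigma\ge|\Omega|/R_i$ and $a\ge1/(4R_i^2)$. This proves
Corollary \ref{cor}, and it reduces the second claim of Theorem \ref{thm:dir}
to the first.

\subsection{Dirichlet Laplacian}\label{sec:dir}
Let $A=0$ and $d\ge1$. Put $\ell=C_d(N/|\Omega|)^{2/d}$, so that
\eqref{main-dir} reads $\lb\ge\ell+a/16$. With the unitary Fourier transform,
\[
\Lambda-\lambda_j\le\int_{\R^d}(\Lambda-|\xi|^2)_+\,|\hat u_j(\xi)|^2\,d\xi .
\]
Lemma \ref{lem:bessel}, applied to $f(x)=(2\pi)^{-d/2}e^{ix\cdot\xi}$, and
convexity give as before
$N(\Lambda-\lb)\le L^{cl}_{1,d}|\Omega|\Lambda^{1+d/2}\,\theta_\beta(\lb)$.
For $\Lambda=\frac{d+2}{d}\lb$ this becomes
\begin{equation}\label{eff-dir}
\ell\le\lb\;\theta_\beta(\lb)^{2/d}.
\end{equation}
By \eqref{theta} and Bernoulli's inequality,
$\lb\ge\ell+\min\{1,\frac2d\}\,a/16$. This proves Theorem \ref{thm:dir} for
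$d\le2$, and gives the constant $\frac1{8d}$ for $d\ge3$.

\section{\bf Further improvements}

\subsection{A larger constant}\label{sec:const}
Estimate \eqref{theta} uses a single boundary layer. Using all of them gives
more.

\begin{lemma}\label{lem:layer}
For each $E>0$ there is $\beta>0$ with
$\theta_\beta(E)\le1-\frac12\min\{1,a/E\}$.
\end{lemma}

\begin{proof}
Put $r=|\Omega|/\sigma\ge R_i$, $b=\min\{1,a/E\}$ and $\beta=br$. Then
$sE=b^2E/a\le b$. We have $|\Omega_t|\ge|\Omega|\,t/r$ for all $0<t\le r$, and
$\rho$ is an increasing function of $\delta$. Hence
\[
\frac1{|\Omega|}\int_\Omega\rho\,dx\le\frac1r\int_0^r\frac{t^2\,dt}{t^2+\beta^2}
=1-b\operatorname{arccot}b .
\]
The function $(1+b)\operatorname{arccot}b$ equals $\frac\pi2$ at $b=0$ and at
$b=1$. It is concave in between, since its second derivative is
$2(b-1)/(1+b^2)^2$. Therefore
$\theta_\beta(E)\le1+b-\frac\pi2b\le1-\frac b2$.
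\end{proof}

Since $\lb\ge a$, we can insert Lemma \ref{lem:layer} into
Proposition \ref{prop:eff} and \eqref{eff-dir}. This gives the following.

\begin{theorem}\label{thm:const}
The constant $\frac1{16}$ can be replaced by $\frac12$ in \eqref{main}, and by
$\frac1d$ in \eqref{main-dir} if $d\ge2$. In particular,
Theorem \ref{thm:dir} holds for $d\le16$.
\end{theorem}

\subsection{The Dirichlet Laplacian in high dimensions}\label{sec:high}
Let $A=0$ and choose the $u_j$ real. From now on
\[
\Lambda=\frac{d+2}{d}\,\ell,\qquad \eps=\Lambda-\ell=\frac{2\Lambda}{d+2},
\]
so that $L^{cl}_{0,d}|\Omega|\Lambda^{d/2}=N$ and
$L^{cl}_{1,d}|\Omega|\Lambda^{1+d/2}=N\eps$. We prove two bounds, one for large
and one for small $\eps$. The first uses a Cauchy-Schwarz estimate with energy
denominators, in the spirit of \cite{FLLS}.

\begin{proposition}\label{prop:large}
We have $\lb-\ell\ge\min\{a/8,\ \eps/2\}$.
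\end{proposition}

\begin{proof}
Let $T=N(\Lambda-\lb)$. By Lemma \ref{lem:layer} it suffices to show that
$T\le N\eps\,\theta_\beta(4\eps)$ for all $\beta>0$, so we may assume $T>0$. Put
\begin{gather*}
w(\xi)=(\Lambda-|\xi|^2)_+,\qquad \tilde w(\xi)=(|\xi|^2-\Lambda)_+,\\
m(\xi)=\sum_{j\le N}|\hat u_j(\xi)|^2,\qquad
\Phi(\zeta,\xi)=\sum_{j\le N}\hat u_j(\zeta)\,\overline{\hat u_j(\xi)},
\end{gather*}
and $G=\int wm\,d\xi$. Then $\int\tilde w\,m\,d\xi=G-T$, so $G\ge T$.
Orthonormality gives
$\int|\Phi(\zeta,\xi)|^2d\zeta=\int|\Phi(\xi,\zeta)|^2d\zeta=m(\xi)$.

Define $g=\sum_{j\le N}u_j\overline{v_j}$, where $\hat v_j=w\hat u_j$. The $v_j$
are smooth, so $g\in H^1_0(\Omega)$. Moreover,
\[
\int_\Omega g\,dx=G,\qquad
\hat g(\eta)=(2\pi)^{-d/2}\int w(\xi)\,\Phi(\xi+\eta,\xi)\,d\xi .
\]
With $w_0=(2\pi)^{-d}\int w\,d\xi=N\eps/|\Omega|$, the Cauchy-Schwarz inequality
gives $\|g\|^2\le w_0G$.

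To estimate $\nabla g$, fix $\eta\neq0$ and write $\xi_1=\xi\cdot\eta/|\eta|$
and $Z=w(\xi)+\tilde w(\xi+\eta)$. On the ball $|\xi|^2<\Lambda$ we have
$Z\ge w>0$ and $Z\ge|\eta|^2+2\xi_1|\eta|$. Thus $|\eta|^2\le Z$ if
$\xi_1\ge0$, and $|\eta|^2\le2Z+4\xi_1^2$ in any case. Integration by parts
shows that $4\int\xi_1^2\,w=\int w^2$. Treating the two half-balls separately,
we obtain
\[
|\eta|^2\int_{|\xi|^2<\Lambda}\frac{w^2}{Z}\,d\xi
\le\frac12\int w^2+\frac12\int\big(2w^2+4\xi_1^2w\big)
=2\int w^2=\frac{8\Lambda}{d+4}\int w\le4\eps\int w .
\]
The Cauchy-Schwarz inequality with the weight $Z$ therefore yields
\[
\|\nabla g\|^2\le4\eps\,w_0\iint Z\,|\Phi(\xi+\eta,\xi)|^2\,d\xi\,d\eta
=4\eps\,w_0\,(2G-T).
\]
Both $G$ and $2G-T$ are at most $G^2/T$. So by \eqref{hardy},
\[
G^2\le\int_\Omega\rho\,dx\int_\Omega\frac{|g|^2}{\rho}\,dx
\le\big(\|g\|^2+s\|\nabla g\|^2\big)\int_\Omega\rho\,dx
\le\frac{G^2}{T}\,N\eps\,\theta_\beta(4\eps). \qedhere
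\]
\end{proof}

The second bound follows the sum rule method of Harrell and Stubbe \cite{HS}
and the monotonicity argument of Harrell and Hermi \cite{HH}. We keep a term
which is usually discarded and bound it by means of $\lambda_1$.

\begin{proposition}\label{prop:small}
We have $\lb-\ell\ge(\lambda_1-5\eps)/6$.
\end{proposition}

\begin{proof}
For $z>0$ let $h_j=(z-\lambda_j)_+$ and
$\mathcal R_\gamma(z)=\sum_jh_j^\gamma$. The vectors
$p_{jk}=\int_\Omega u_k\nabla u_j\,dx$ satisfy $p_{jk}=-p_{kj}$ and
$\sum_k|p_{jk}|^2=\lambda_j$. The eigenvalue equation gives
$(\lambda_k-\lambda_j)\int_\Omega x\,u_ju_k\,dx=-2p_{jk}$. Parseval's identity,
applied to $\int_\Omega u_j\,x\cdot\nabla u_j\,dx=-d/2$, then gives the sum rule
\[
\sum_{k:\,\lambda_k\neq\lambda_j}\frac{4\,|p_{jk}|^2}{\lambda_k-\lambda_j}=d .
\]
Multiply by $h_j^3$, sum over $j$ and symmetrize. Only finitely many $h_j$ are
non-zero, so all series converge absolutely. Since
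$0\le(h_j-h_k)/(\lambda_k-\lambda_j)\le1$, we find
\begin{equation}\label{sumrule}
\begin{split}
d\,\mathcal R_3
&=2\sum_{\lambda_j\neq\lambda_k}|p_{jk}|^2\,\frac{h_j^3-h_k^3}{\lambda_k-\lambda_j}
\le2\sum_{j,k}|p_{jk}|^2\,(h_j^2+h_jh_k+h_k^2)\\
&=6\,(z\mathcal R_2-\mathcal R_3)-\sum_{j,k}|p_{jk}|^2\,(h_j-h_k)^2 .
\end{split}
\end{equation}
The last sum equals $\|(\nabla_x+\nabla_y)F\|^2$, where
$F(x,y)=\sum_jh_ju_j(x)u_j(y)$ belongs to $H^1_0(\Omega\times\Omega)$. Every
function in this space satisfies
$\|(\nabla_x+\nabla_y)F\|^2\ge\lambda_1\|F\|^2$. Indeed, for
$F\in C_0^\infty(\Omega\times\Omega)$ one applies
$\|\nabla u\|^2\ge\lambda_1\|u\|^2$ to $u(x)=F(x,x+t)$ and integrates over
$t\in\R^d$. The general case follows by density.

Now $\|F\|^2=\mathcal R_2=\mathcal R_3'/3$. With $\mu=\lambda_1/6$,
inequality \eqref{sumrule} thus gives
$(3+\frac d2)\,\mathcal R_3\le(z-\mu)\,\mathcal R_3'$. Hence
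$\mathcal R_3(z)/(z-\mu)^{3+d/2}$ is non-decreasing for $z>\mu$. By
\eqref{berezin}, its limit at infinity is at most $L^{cl}_{3,d}|\Omega|$.
Taking $z=\Lambda+\mu$ and using Jensen's inequality, we get
\[
N(\Lambda+\mu-\lb)_+^3\le L^{cl}_{3,d}\,|\Omega|\,\Lambda^{3+\frac d2}
=\frac{48\,N\Lambda^3}{(d+2)(d+4)(d+6)}\le6N\eps^3 .
\]
Since $6<(11/6)^3$, we conclude that $\ell+\eps+\mu-\lb\le\frac{11}6\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
If $\eps\ge a/8$, then $\lb-\ell\ge a/16$ by Proposition \ref{prop:large}. If
$\eps<a/8$, then Proposition \ref{prop:small} and \eqref{a} give
$\lb-\ell\ge\frac16\big(a-\frac58a\big)=a/16$.
\end{proof}

\begin{thebibliography}{FLLS}

\bibitem[Be]{Be} F.~A.~Berezin: Covariant and contravariant symbols of
operators. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 36} (1972) 1134--1167.

\bibitem[Da]{Da} E.~B.~Davies: A review of Hardy inequalities.
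{\em Oper. Theory Adv. Appl.} {\bf 110} (1999) 55--67.

\bibitem[ELV]{ELV} L.~Erd\H os, M.~Loss, V.~Vougalter: Diamagnetic behavior of
sums of Dirichlet eigenvalues. {\em Ann. Inst. Fourier} {\bf 50} (2000)
891--907.

\bibitem[FLP]{FLP} R.~L.~Frank, S.~Larson, P.~Pfeiffer: Improved semiclassical
eigenvalue estimates for the Laplacian and the Landau Hamiltonian.
{\em J. Spectr. Theory}, doi:10.4171/JST/589; arXiv:2502.02388.

\bibitem[FLLS]{FLLS} R.~L.~Frank, M.~Lewin, E.~H.~Lieb, R.~Seiringer: A positive
density analogue of the Lieb-Thirring inequality. {\em Duke Math. J.}
{\bf 162} (2013) 435--495.

\bibitem[GJL]{GJL} Z.~Gan, R.~Jiang, F.~Lin: Improved Berezin-Li-Yau inequality
and Kr\"oger inequality and consequences. arXiv:2507.20330.

\bibitem[HH]{HH} E.~M.~Harrell, L.~Hermi: Differential inequalities for Riesz
means and Weyl-type bounds for eigenvalues. {\em J. Funct. Anal.} {\bf 254}
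(2008) 3173--3191.

\bibitem[HS]{HS} E.~M.~Harrell, J.~Stubbe: On trace identities and universal
eigenvalue estimates for some partial differential operators.
{\em Trans. Amer. Math. Soc.} {\bf 349} (1997) 1797--1809.

\bibitem[KRW]{KRW} H.~Kova\v r\'{\i}k, B.~Ruszkowski, T.~Weidl: Melas-type bounds
for the Heisenberg Laplacian on bounded domains. arXiv:1511.04223.

\bibitem[KVW]{KVW} H.~Kova\v r\'{\i}k, S.~Vugalter, T.~Weidl: Two dimensional
Berezin-Li-Yau inequalities with a correction term. {\em Comm. Math. Phys.}
{\bf 287} (2009) 959--981.

\bibitem[KW]{KW} H.~Kova\v r\'{\i}k, T.~Weidl: Improved Berezin-Li-Yau
inequalities with magnetic field. arXiv:1307.7091.

\bibitem[LY]{LY} P.~Li, S.~T.~Yau: On the Schr\"odinger equation and the
eigenvalue problem. {\em Comm. Math. Phys.} {\bf 88} (1983) 309--318.

\bibitem[LL]{LL} E.~H.~Lieb, M.~Loss: {\em Analysis}. Second edition, American
Mathematical Society, Providence, RI, 2001.

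\bibitem[Me]{Me} A.~D.~Melas: A lower bound for sums of eigenvalues of the
Laplacian. {\em Proc. Amer. Math. Soc.} {\bf 131} (2003) 631--636.

\bibitem[WX1]{WX1} Y.~Wang, H.~Xie: Toward P\'olya's conjecture: improving the
individual Li-Yau bound via energy orthogonality. arXiv:2609.17219.

\bibitem[WX2]{WX2} Y.~Wang, H.~Xie: Improved Berezin-Li-Yau bounds for Dirichlet
eigenvalues via Fourier coupling and frequency concentration. arXiv:2611.01741.

\end{thebibliography}
\end{document}
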